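\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ack}{\mathbf{F}_\omega}
\newcommand{\src}{\mathit{src}}
\newcommand{\snk}{\mathit{snk}}

\title{A Short Proof of Ackermann-Completeness for\\ Senescent Ground Tree Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a senescent ground tree rewrite system, a node can be rewritten only
while it has lived through at most $k$ changes of control state. Hague
proved that control state reachability for these systems is
Ackermann-complete. His upper bound builds a reset Petri net from the
Parikh images of weakly synchronised systems. We replace this construction
by a cut-and-paste argument. A run with as few control state changes as
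possible, read backwards, yields a bad sequence for Dickson's lemma, and so
has at most Ackermannian many changes. Runs with a bounded number of changes
can be found using the classical fact that ground rewriting preserves
regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

Prefix rewriting of words preserves regularity~\cite{B64}, which is why
reachability is decidable for pushdown systems. Brainerd~\cite{B69} showed
the same for ground tree rewrite systems (GTRS), whose steps replace one
subtree by another. Decidability is lost once a global control state is
added, because two branches of the tree can then act as two communicating
stacks.

For systems with several stacks, decidability can be recovered by limiting
the number of context switches~\cite{QR05}, or only the number of switches
between a push and its pop~\cite{lTN11}. Both ideas have counterparts on
trees. The first gives weakly synchronised GTRS~\cite{T10,L12}. The second
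gives Hague's \emph{senescent} GTRS~\cite{H14}, in which each change of
control state ages the nodes, and nodes older than a given lifespan can no
longer be rewritten. Hague's main theorem is that control state reachability
for senescent GTRS is Ackermann-complete.

Most of the work in that theorem lies in the upper bound. Hague splits a run
into independently evolving subtrees. Each of these may create unboundedly
many more, so its description contains vectors counting its offspring. The
possible vectors are computed with Lin's theorem on Parikh
images~\cite{L12}, converted from Presburger formulas to semilinear sets to
finite automata, and compiled into a reset Petri net. Two long inductions
show that the net is correct.

We give a proof in which offspring are never counted. Stop a run at some
moment and consider the maximal subtrees that the \emph{rest of the run}
will overwrite as a whole. Such a subtree must be overwritten within its
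lifespan, and afterwards nothing of its contents remains. It is therefore
described by a bounded amount of data: the control state changes it sees or
makes until then, and the rule that overwrites it. Moreover, with $t$
changes still to come, at most $t$ of these subtrees matter. Dickson's lemma
now lets us shorten any run with too many changes.

This proves the theorem in its original generality, with tree automata in
the rules and the lifespan in the input. It also gives an explicit bound on
the number of changes, which is independent of the tree automata and of the
initial tree. The new argument is in Section~\ref{sec:upper}. For
completeness, Section~\ref{sec:lower} proves the lower bound, and the
undecidability of regular reachability, with Hague's encoding.

\section{Related Work}

The model and both theorems are due to Hague~\cite{H14}, and we know of no
other proof of the upper bound. Describing a subtree by a sequence of control
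states, with a bit recording who made each change, is also his idea. It
adapts the thread interfaces of La Torre and Parlato~\cite{lTP12}. What we
add is the choice of subtrees and the observation that their descriptions
can stop at the first rewrite of the root.

Reading a shortest witness backwards as a bad sequence is a standard
technique for well-structured transition systems, explained for instance by
Schmitz and Schnoebelen~\cite{SS13}. Ackermannian bounds on such sequences
are due to McAloon~\cite{M84} and Figueira \textit{et al.}~\cite{FFSS11}.
We apply the technique to a single run, so we need no ordering on
configurations and no computation of minimal predecessors.

Reachability with a bounded number of control state changes was studied by
Lin~\cite{T10,L12}. We need only a crude form of this result, which we derive
from preservation of regularity~\cite{B69,DHLT90,L06}. Hague and
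Lin~\cite{HL16} showed that senescent GTRS have undecidable control state
reachability when reversal-bounded counters are added.

\section{Preliminaries}

The two lemmas of this section are standard and do not involve senescence.
Appendix~\ref{app} proves them in the exact form stated.

\subsection{Trees and Automata}

Trees are finite and labelled by a ranked alphabet. Nodes are words over the
positive integers, and the root is the empty word. A node is \emph{at or
below} $u$ if it has $u$ as a prefix. Two nodes are \emph{incomparable} if
neither is a prefix of the other. We write $T|_u$ for the subtree of $T$ at
$u$, and $L(A)$ for the language of a nondeterministic bottom-up tree
automaton (NTA) $A$.

Let $S$ be a finite set of pairs of NTAs. An \emph{$S$-step} replaces a
subtree in $L(A)$ by a tree in $L(B)$, for some $(A,B)\in S$. Let $S(L)$ and
$S^*(L)$ be the sets of trees obtained from a set $L$ by one $S$-step and by
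any number of $S$-steps, respectively.

\begin{lemma}[Preservation of Regularity~\cite{B69,L06}]\label{lem:reg}
From $S$ and an NTA for $L$ one can compute NTAs for $S(L)$ and $S^*(L)$ in
polynomial time.
\end{lemma}

\subsection{Ackermannian Bounds}

Let $F_0(x)=x+1$, let $F_{m+1}(x)=F_m^{x+1}(x)$, where the exponent denotes
iteration, and let $F_\omega(x)=F_{x+1}(x)$. The class $\Ack$ consists of
the problems decidable in time $F_\omega(g(n))$ for some primitive recursive
$g$. Hardness refers to primitive recursive reductions.

We use two facts from~\cite{S16}. The value $F_\omega(x)$ can be computed in
time elementary in that value. For primitive recursive $f$ and $g$, the
function $f\circ F_\omega\circ g$ is bounded by $F_\omega\circ g'$ for some
primitive recursive $g'$.

Vectors are compared componentwise. A sequence $y_1,\dots,y_n$ in $\N^d$ is
\emph{bad} if there are no $s<t$ with $y_s\le y_t$.

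\begin{lemma}[Length of Bad Sequences, cf.~\cite{M84,FFSS11}]\label{lem:bad}
Let $d\ge1$. If $y_1,\dots,y_n$ is a bad sequence in $\N^d$ and the entries
of each $y_t$ are at most $t$, then $n<F_\omega(2d+2)$.
\end{lemma}

\subsection{Reset Petri Nets}

A \emph{reset Petri net} has a finite set $Q$ of states, a finite set $X$ of
counters, and finitely many rules $q\xrightarrow{o}q'$. The operation $o$ is
$\mathit{incr}(x)$, $\mathit{decr}(x)$ or $\mathit{res}(x)$ for some
$x\in X$. These add one to $x$, subtract one from $x$ if it is positive
(and block otherwise), and set $x$ to zero. A configuration is a pair
$(q,\pi)\in Q\times\N^X$. Given a net and states $q_\src,q_\snk$, it is
$\Ack$-hard to decide whether some configuration $(q_\snk,\pi)$ is reachable
from $(q_\src,\vec0)$~\cite{S02,S10}.

Call a run \emph{exact} if it only resets counters that are already zero.
In an exact run the resets are zero tests. It is therefore undecidable
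whether an exact run leads from $(q_\src,\vec0)$ to
$(q_\snk,\vec0)$~\cite{M67}.

\section{Senescent Ground Tree Rewrite Systems}

We follow~\cite{H14}, but store the ages in the configuration instead of
recovering them from the run.

\begin{definition}[Senescent GTRS]
A \emph{senescent GTRS} consists of a finite set $P$ of control states, a
ranked alphabet $\Sigma$, a \emph{lifespan} $k\in\N$, and a finite set $R$
of rules $(p,A)\to(q,B)$, where $p,q\in P$ and $A,B$ are NTAs over $\Sigma$.
\end{definition}

A \emph{configuration} is a pair $(p,T)$, where $p\in P$ and $T$ is a tree
over $\Sigma$ whose nodes also carry an \emph{age} in $\N$. The automata
ignore ages. We write $T^+$ for $T$ with all ages increased by one.

The rule $(p,A)\to(q,B)$ can \emph{rewrite at} a node $u$ of $(p,T)$ if
$T|_u\in L(A)$ and all ages in $T|_u$ are at most $k$. The transition leads
to $(q,T')$. To obtain $T'$, take $T$ if $q=p$ and $T^+$ if $q\ne p$, and
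replace the subtree at $u$ by any tree of $L(B)$, with all its ages $0$. A
transition with $q\neq p$ is a \emph{switch}. A \emph{run} is a finite
sequence of consecutive transitions.

\begin{definition}[Reachability Problems]
We are given a senescent GTRS, a configuration $(p_\src,T_\src)$ with all
ages $0$, and a control state $p_\snk$. A \emph{witness} is a run from
$(p_\src,T_\src)$ to a configuration with control state $p_\snk$.
\emph{Control state reachability} asks whether there is a witness.
\emph{Regular reachability} asks whether there is a witness whose last tree
is accepted by a given NTA.
\end{definition}

The lifespan may be written in unary or in binary.

\section{Modelling Reset Petri Nets}\label{sec:lower}

The encoding in this section is Hague's~\cite{H14}. Undecidability is
obtained by treating resets as zero tests, as in~\cite{AK77,HL16}.

\begin{theorem}[Lower Bounds]\label{thm:lower}
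For senescent GTRS, control state reachability is $\Ack$-hard and regular
reachability is undecidable. This holds even with lifespan $1$ and rules
whose automata each accept a single tree.
\end{theorem}

\begin{proof}
Given a reset Petri net, take lifespan $1$, control states
$Q\uplus(X\times Q)$, a binary symbol $\bullet$, and leaf symbols
$X\uplus\{*,\bot\}$. The initial configuration is $(q_\src,*)$. Writing a
tree for the NTA that accepts only that tree, the rules are
\[
\begin{array}{ll}
(q,*)\to(q',\bullet(x,*)) & \text{for } q\xrightarrow{\mathit{incr}(x)}q',\\
(q,x)\to(q',\bot) & \text{for } q\xrightarrow{\mathit{decr}(x)}q',\\
(q,*)\to(\langle x,q'\rangle,*)\ \text{ and }\ (\langle x,q'\rangle,*)\to(q',*)
  & \text{for } q\xrightarrow{\mathit{res}(x)}q'.
\end{array}
\]
There are also \emph{refresh} rules $(p,a)\to(p,a)$, for all $a\in X\cup\{*\}$
and all control states $p$ not of the form $\langle a,q'\rangle$. A leaf is
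\emph{live} if its age is at most $1$, and \emph{dead} otherwise. The two
rules for $\mathit{res}(x)$ are switches, and no $x$-leaf can be refreshed
between them. Together they therefore kill every $x$-leaf.

Given a run of the net, apply the corresponding rules. After each one,
refresh every live leaf for which a refresh rule is available. Then the only
leaves in $X\cup\{*\}$ to die are the $x$-leaves present at a
$\mathit{res}(x)$. So when the net is in $(q,\pi)$, we are in control state
$q$ with a live $*$ and exactly $\pi(x)$ live $x$-leaves for each $x$. If the
run is exact, no counter leaf dies.

Conversely, take a run of the GTRS ending in a state of $Q$. Its rules, other
than refreshes, spell a path of the net. We claim that the net can follow
this path, with $\pi(x)$ at least the number of live $x$-leaves whenever the
control state is in $Q$. Refreshing and ageing never increase that number.
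An increment adds one leaf. A decrement consumes a live leaf, so it finds
$\pi(x)>0$. A reset of $x$ leaves no live $x$-leaf. This proves the claim,
and hence $\Ack$-hardness.

Suppose in addition that the last tree has no leaf labelled in $X$, which is
a regular condition. Dead leaves are never removed, so no counter leaf ever
died. Thus each $\mathit{res}(x)$ happened when there was no $x$-leaf, and by
induction $\pi(x)$ always equals the number of $x$-leaves. The run of the net
is therefore exact and ends with $\pi=\vec0$. We saw above that every such
run gives a last tree without counter leaves, so regular reachability is
undecidable.
\end{proof}

\section{Reachability Analysis}\label{sec:upper}

Fix an instance of control state reachability. We may assume that
$R\neq\emptyset$. Put
\[
  d=|R|\cdot(2|P|+1)^k .
\]

\begin{theorem}[Ackermann-Completeness~\cite{H14}]\label{thm:main}
Control state reachability for senescent GTRS is $\Ack$-complete.
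\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thm:lower}. For the upper bound, compute
$N=F_\omega(2d+2)$. By Lemma~\ref{lem:few} below, it suffices to look for a
witness with at most $N$ switches. By Lemma~\ref{lem:bounded} below, this
takes time primitive recursive in $N$ and the size of the instance. Since
$d$ is elementary in that size, the total time is bounded by $F_\omega$ of a
primitive recursive function of the size.
\end{proof}

\subsection{Open Runs}

A subtree is affected by rewriting in other subtrees only through switches.
An open run describes the point of view of one subtree.

\begin{definition}[Open Runs and Traces]
An \emph{open run} is a run that may also contain \emph{external switches}
$(p,T)\to(q,T^+)$, for any $q\ne p$. Its \emph{trace} is the word over
$P\times\{0,1\}$ that lists its switches in order. A switch into $q$ is
recorded as $(q,1)$ if it is made by a rule, and as $(q,0)$ if it is
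external.
\end{definition}

Let $\rho$ be a run from $(p,T)$, and let $u$ be a node of $T$ such that
$\rho$ never rewrites at a proper prefix of $u$. Keep the transitions at or
below $u$, make all other switches external, and drop the remaining
transitions. This gives an open run $\rho|_u$ from $(p,T|_u)$, the
\emph{projection} of $\rho$. Its trace lists all switches of $\rho$, with
bit $1$ for exactly those made at or below $u$. Conversely, open runs that
fit together can be merged.

\begin{lemma}[Merging]\label{lem:merge}
Let $U$ be a set of pairwise incomparable nodes of $T$. Suppose that for each
$u\in U$ there is an open run from $(p,T|_u)$ with trace
$(q_1,b^u_1)\cdots(q_m,b^u_m)$, where the states $q_\ell$ do not depend on
$u$. Suppose also that for each $\ell$ exactly one $u$ has $b^u_\ell=1$. Then
there is a run from $(p,T)$ with exactly $m$ switches, which enter
$q_1,\dots,q_m$ in turn.
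\end{lemma}

\begin{proof}
Cut each open run at its switches into $m+1$ blocks without switches. For
$\ell=1,\dots,m$, execute the $\ell$th blocks one after another, each in its
own subtree. Then execute the $\ell$th switch in the one subtree where it is
made by a rule. A block changes neither the control state nor the other
subtrees, including their ages. A switch acts on the other subtrees exactly
as an external switch does. So each rule finds the same control state and
the same aged subtree as in its open run, and can be applied.
\end{proof}

\subsection{Signatures}

\begin{definition}[Signature]
Let $\sigma$ be an open run that rewrites at the root at least once. Its
\emph{signature} is $(w,r)$, where $r$ is the rule of its first transition at
the root, and $w$ is the trace of the part of $\sigma$ before that
transition.
\end{definition}

Each switch in $w$ ages the root, and the root has age at most $k$ when $r$
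is applied. Hence $|w|\le k$, and \emph{there are at most $d$ signatures}.
This is the only use we make of the lifespan restriction.

\begin{lemma}[Exchange]\label{lem:exchange}
If open runs $\sigma$ and $\sigma'$ have the same signature, then some open
run starts in the first configuration of $\sigma$ and has the trace of
$\sigma'$.
\end{lemma}

\begin{proof}
Let the signature be $(w,r)$. Follow $\sigma$ until it is about to rewrite at
the root. The trace so far is $w$. Apply $r$ at the root, but insert the tree
that $\sigma'$ inserts in its first transition at the root. The configuration
now consists of the target state of $r$ and this tree, with all ages $0$.
This is the configuration of $\sigma'$ after that transition, so we can
continue as $\sigma'$ does.
\end{proof}

\subsection{Bounding the Number of Switches}

\begin{lemma}[Few Switches Suffice]\label{lem:few}
If there is a witness, then there is one with fewer than $F_\omega(2d+2)$
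switches.
\end{lemma}

\begin{proof}
Take a witness $\rho$ with the least number $n$ of switches, and assume
$n>0$. Let $(p_0,T_0)$ be its first configuration, and let $(p_i,T_i)$ be the
configuration just after its $i$th switch. Thus $p_n=p_\snk$. For
$0\le i<n$, let $\rho_i$ be the part of $\rho$ from $(p_i,T_i)$ onwards. It
has $n-i$ switches.

\emph{Choosing the subtrees.} For each switch of $\rho_i$, made at a node $v$
say, take the shortest prefix of $v$ at which $\rho_i$ ever rewrites. Let
$U_i$ be the set of these prefixes. Then $|U_i|\le n-i$, and $\rho_i$
rewrites at each $u\in U_i$ but never at a proper prefix of $u$. It follows
that the elements of $U_i$ are pairwise incomparable, and that each switch of
$\rho_i$ is at or below exactly one of them.

A transition creates nodes only at or below the node where it rewrites. So
each $u\in U_i$, being present when $\rho_i$ first rewrites at it, is already
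a node of $T_i$. Hence the projection $\rho_i|_u$ is defined. It rewrites at
its root, so it has a signature. Let $x_i\in\N^d$ count, for each signature,
the nodes $u\in U_i$ for which $\rho_i|_u$ has that signature. The entries of
$x_i$ are at most $n-i$.

\emph{Shortening the run.} Suppose that $x_j\le x_i$ for some $i<j<n$. Then
there is an injection $\varphi\colon U_j\to U_i$ such that
$\rho_i|_{\varphi(u)}$ and $\rho_j|_u$ have the same signature for every
$u\in U_j$. For each such $u$, Lemma~\ref{lem:exchange} gives an open run from
$(p_i,T_i|_{\varphi(u)})$ with the trace of $\rho_j|_u$. These traces all
list the states $p_{j+1},\dots,p_n$, and at each position exactly one of them
has bit $1$. By Lemma~\ref{lem:merge}, applied to the nodes $\varphi(U_j)$,
there is a run from $(p_i,T_i)$ that reaches $p_n=p_\snk$ with $n-j$
switches. Appending it to the part of $\rho$ up to $(p_i,T_i)$ gives a witness
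with $i+n-j<n$ switches, a contradiction.

So $x_{n-1},x_{n-2},\dots,x_0$ is a bad sequence. Its $t$th vector is
$x_{n-t}$, whose entries are at most $t$. By Lemma~\ref{lem:bad},
$n<F_\omega(2d+2)$.
\end{proof}

\subsection{Runs with a Bounded Number of Switches}

\begin{lemma}[Bounded Reachability]\label{lem:bounded}
Given an instance and a number $N$, one can decide whether there is a witness
with at most $N$ switches, in time primitive recursive in $N$ and the size of
the instance.
\end{lemma}

\begin{proof}
Replace the age of each node by its \emph{date}: the number of switches up to
and including the transition that created it. Nodes of $T_\src$ have date
$0$. After $i$ switches, a node of date $b$ has age $i-b$. Dates do not change
while a node exists, so we can treat them as part of the labels and work over
$\Sigma\times\{0,\dots,N\}$.

For each rule $(p,A)\to(q,B)$, let $S_{i,p,q}$ contain the following pair of
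NTAs. The first accepts the trees of $L(A)$ with all dates at least $i-k$.
The second accepts the trees of $L(B)$ with all dates equal to $i$ if $p=q$,
and to $i+1$ if $p\ne q$. The $S_{i,p,q}$-steps are exactly the transitions
from $p$ to $q$ that are allowed after $i$ switches.

Let $L_{i,q}$ be the set of dated trees that can be reached, with control
state $q$, by exactly $i$ switches. Then
$L_{0,p_\src}=S^*_{0,p_\src,p_\src}(\{T_\src\})$, the other $L_{0,q}$ are
empty, and for $i<N$
\[
  L_{i+1,q}=S^*_{i+1,q,q}\Bigl(\,\bigcup_{p\ne q}S_{i,p,q}(L_{i,p})\Bigr).
\]
By Lemma~\ref{lem:reg}, NTAs for all these sets are obtained in $N+1$ rounds
of a polynomial-time construction, which takes primitive recursive time in
total. We then test whether some $L_{i,p_\snk}$ is nonempty.
\end{proof}

\section{Conclusion}

The upper bound for senescent GTRS comes from two separate facts. The
lifespan makes the set of signatures finite, which bounds the number of
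switches in terms of $|P|$, $|R|$ and $k$ alone. Regularity of the rules is
needed only afterwards, to search for a witness within that bound. In
particular, Lemma~\ref{lem:few} holds when the two sides of each rule are
arbitrary sets of trees.

The argument also shows where regular reachability differs. When a run is
shortened, the subtrees that are not needed are left as they are. This has no
effect on the last control state, but a condition on the last tree can detect
it.

\appendix
\section{Proofs of the Standard Lemmas}\label{app}

Neither argument is new. The first is the usual saturation
construction~\cite{DHLT90,L06}. The second is the usual decomposition of a bad
sequence~\cite{FFSS11}, with no attempt to optimise the bound.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $M$ be the disjoint union of the NTA for $L$ and all automata $B$ with
$(A,B)\in S$. Its final states are those of the NTA for $L$. Let $L_q$ be the
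set of trees that reach the state $q$ in $M$. An $\varepsilon$-move $f\to q$
is \emph{justified} if, for some $(A,B)\in S$, the state $f$ is final in $B$
and some $T_A\in L(A)$ reaches $q$ in the current automaton. This is an
emptiness test on a product.

For $S(L)$, add all moves that are justified in $M$, and use one extra bit of
state to require that a run makes exactly one of them.

For $S^*(L)$, add justified moves one at a time until none is missing. The
resulting language contains $L$ and is closed under $S$-steps. For the other
inclusion, we show that each addition preserves this invariant: every tree
reaching a state $q'$ lies in $S^*(L_{q'})$. We use induction on how often a
run makes the new move $f\to q$. Consider an innermost use, on a subtree $T'$.
By the invariant for the previous automaton, $T'\in S^*(L(B))$, so $T_A$
rewrites to $T'$. Replacing $T'$ by $T_A$ gives a tree that reaches the same
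state with one use fewer, and that rewrites to the given tree.

Only quadratically many moves are added, and $\varepsilon$-moves can be
eliminated in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
A \emph{cell of dimension $e$} is a subset of $\N^d$ obtained by fixing $d-e$
coordinates. For $t=1,\dots,n+1$ we build a list of cells covering
$y_t,\dots,y_n$, starting with the single cell $\N^d$. To pass from $t$ to
$t+1$, choose a listed cell containing $y_t$, of dimension $e$ say. Every
later vector in this cell is smaller than $y_t$ in some free coordinate. So we
may replace the cell by the $et$ cells that fix one more coordinate to a value
below $t$.

Let $c_t\in\N^{d+1}$ count the cells of dimensions $d,d-1,\dots,0$ in the
$t$th list. Then $c_1,\dots,c_{n+1}$ is strictly decreasing in the
lexicographic order. The entries of $c_t$ are at most $dt^2$, and hence at
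most $t^3$ when $t\ge d$.

We claim, for $0\le e\le d+1$, that if $t\ge d$ and $t'=F_{2e+1}(t)\le n+1$,
then $c_t$ and $c_{t'}$ differ within their first $d+1-e$ entries. This is
clear for $e=0$. For the step from $e$ to $e+1$, use $F_2(t)\ge t^3$ to get
\[
  t'=F_{2e+3}(t)\ \ge\ F_{2e+2}(F_{2e+2}(t))\ \ge\ F_{2e+2}(t^3)\ \ge\
  F_{2e+1}^{\,t^3+1}(t).
\]
If $c_t$ and $c_{t'}$ agreed on their first $d-e$ entries, so would all
vectors between them. By induction, the next entry would then decrease at each
of these $t^3+1$ applications of $F_{2e+1}$. This is impossible, since it
starts at a value of at most $t^3$.

For $e=d+1$ the conclusion of the claim is absurd. Taking $t=d$, we get
$n+1<F_{2d+3}(d)\le F_\omega(2d+2)$.
\end{proof}

\end{document}
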